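\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\vb}[1]{\boldsymbol{#1}}

\begin{document}

\title{Short proofs for tight paths and zigzags in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete bounded the size of a convex geometric hypergraph with no long zigzag, and used their method to bound the Tur\'an number of tight paths. We give simpler proofs of both theorems. The first follows from one application of the pigeonhole principle. The second follows from an induction that deletes one vertex. This induction gives the sharp bound for tight paths, which was conjectured by Kalai and recently proved by counting permutations.
\end{abstract}

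\section{Introduction}

This paper gives short proofs of two extremal theorems on paths in $r$-uniform hypergraphs, or \emph{$r$-graphs}. A \emph{tight $k$-path} $P_k^r$ is given by a sequence $v_0v_1\dots v_{k+r-2}$ of distinct vertices, and its $k$ edges are the sets of $r$ consecutive terms. Write $\ex(n,P_k^r)$ for the largest size of a $P_k^r$-free $r$-graph on $n$ vertices. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} proved
\begin{equation}\label{old}
\ex(n,P_k^r)\le
\begin{cases}
\frac{k-1}{2}\binom{n}{r-1} & \text{for even } r,\\[3pt]
\frac12\bigl(k+\lfloor\frac{k-1}{r}\rfloor\bigr)\binom{n}{r-1} & \text{for odd } r.
\end{cases}
\end{equation}
Both coefficients are at least $(k-1)/r$, so (\ref{old}) is contained in the following theorem.

\begin{thm}\label{tight}
If $n,k\ge1$ and $r\ge2$, then
\[ \ex(n,P_k^r)\le\frac{k-1}{r}\binom{n}{r-1}. \]
\end{thm}

For graphs this is due to Erd\H{o}s and Gallai~\cite{EG}. In general it is the path case of Kalai's conjecture on tight trees (see~\cite{FF}). Mubayi and Verstra\"ete~\cite{MV} recently presented a proof of that conjecture found by GPT-6 Astra, and Frederickson~\cite{Fr} recast it in terms of random orderings. The simplest earlier proof of Theorem~\ref{tight}, or of (\ref{old}), that we know is the separate argument for paths in~\cite{MV}. It counts permutations of the vertex set with a marked position. For each path length it discards the first eligible mark in every permutation and applies a rotation to the remaining marked permutations.

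Our proof needs no auxiliary set of permutations and no injection. We show by induction on the number of vertices that the lengths of the longest tight paths, one from each starting $(r-1)$-tuple, add up to at least $r!$ times the number of edges. The induction step is a single summation.

For $r=2$ this inequality is a theorem of Balister, Bollob\'as, Riordan and Schelp~\cite{BBRS} (see also~\cite{LN}). The argument closest to ours is the proof of its analogue for Eulerian digraphs in~\cite[Section 3]{MV2}. That proof considers longest paths in all induced subdigraphs, and extends a path by prepending a vertex that it avoids. Thus the quantity we sum and the extension step have precedents. Our contribution is the vertex-deletion induction, which works for every $r$.

\medskip

{\bf Convex geometric hypergraphs.} Let $\vb{\Omega}_n$ be a set of $n$ points in convex position. Only their cyclic order matters, so we place them on a circle. An $r$-graph on $\vb{\Omega}_n$ is a \emph{convex geometric hypergraph}, or \emph{cgh}. The paths studied in~\cite{FJKMV} can be described as follows.

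\begin{definition}[Zigzags]
Let $r\ge2$ be even, and let $v_0v_1\dots v_{k+r-2}$ be a tight $k$-path on $\vb{\Omega}_n$. For $0\le j<r$, let $C_j$ be the sequence $v_j,v_{j+r},v_{j+2r},\dots$, and let $\overline{C}_j$ be its reverse. The path is a \emph{$k$-zigzag} $\mathsf P_k^r$ if its vertices, read clockwise from $v_0$, form the list
\begin{equation}\label{order}
C_0,\ \overline{C}_1,\ C_2,\ \overline{C}_3,\ \dots,\ C_{r-2},\ \overline{C}_{r-1}.
\end{equation}
\end{definition}

Write $\ex_{\circlearrowright}(n,\mathsf P_k^r)$ for the largest size of an $r$-uniform cgh on $\vb{\Omega}_n$ with no $k$-zigzag. The geometric theorem of~\cite{FJKMV} is the following. Its case $r=2$ is due to Perles.

\begin{thm}[\cite{FJKMV}]\label{zigzag}
If $n,k\ge1$ and $r\ge2$ is even, then
\[ \ex_{\circlearrowright}(n,\mathsf P_k^r)\le\frac{(k-1)(r-1)}{r}\binom{n}{r-1}. \]
\end{thm}

The proof in~\cite{FJKMV} is an induction on $k$ with two injections, one for the ends of zigzags that can be extended and one for those that cannot. We keep their way of extending a zigzag, which goes back to Perles, but replace the induction and both injections by one pigeonhole argument. The device of labelling an object by the longest path ending at it is borrowed from Seidenberg's proof~\cite{Se} of the Erd\H{o}s--Szekeres theorem.

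\medskip

{\bf Organization.} Section~\ref{sec:zigzag} proves Theorem~\ref{zigzag} and Section~\ref{sec:tight} proves Theorem~\ref{tight}. The two sections are independent, and neither uses any cited result.

\medskip

{\bf Notation.} For an $r$-graph $H$, let $|H|$ be the number of edges and let $\partial H$ be the family of $(r-1)$-sets contained in an edge. Deleting a vertex $v$ and all edges through it gives $H-v$. The \emph{length} of a path is its number of edges. Any sequence of $r-1$ distinct vertices counts as a tight path of length $0$.

\section{Proof of Theorem \ref{zigzag} on zigzags}\label{sec:zigzag}

Let $H$ be an $r$-uniform cgh on $\vb{\Omega}_n$ with no $k$-zigzag. Let $X$ be the set of tuples $\vb x=(x_0,\dots,x_{r-1})$ that list an edge of $H$ in clockwise order, starting anywhere, so that $|X|=r|H|$. Say that a zigzag \emph{ends at} $\vb x$ if $x_j$ is the last term of $C_j$ for every $j$. Let $m(\vb x)$ be the greatest length of a zigzag in $H$ ending at $\vb x$. Since $\vb x$ is itself a $1$-zigzag, and an initial part of a zigzag is a zigzag, we have $1\le m(\vb x)\le k-1$.

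Form $\vb x^*$ from $\vb x$ by deleting the entry $x_j$ with $j\equiv m(\vb x)-1\pmod r$. Then $\vb x^*$ lists a member of $\partial H$ in clockwise order, and there are $(r-1)|\partial H|$ such lists.

\medskip

{\bf Claim.} \emph{The pair $(m(\vb x),\vb x^*)$ determines $\vb x$.}

\begin{proof}
Suppose that distinct $\vb x,\vb y\in X$ give the same pair, and put $m=m(\vb x)=m(\vb y)$. Then $\vb x$ and $\vb y$ differ only in the position $j\equiv m-1\pmod r$. Let $i$ be the even index with $j\in\{i,i+1\}$. The clockwise arcs from $x_i$ to $x_{i+1}$ and from $y_i$ to $y_{i+1}$ have the same first point or the same last point, so one contains the other. By symmetry we may assume that $y_j$ lies strictly inside the arc from $x_i$ to $x_{i+1}$.

Take an $m$-zigzag $v_0\dots v_{m+r-2}$ in $H$ ending at $\vb x$. In the list (\ref{order}), $x_i$ is immediately followed by $x_{i+1}$, so $y_j$ is not a vertex of this zigzag. Set $v_{m+r-1}=y_j$. As $m+r-1\equiv j\pmod r$, this appends $y_j$ to $C_j$. It therefore inserts $y_j$ in (\ref{order}) between $x_i$ and $x_{i+1}$, which is where $y_j$ lies on the circle. The last $r$ vertices of the path are now the entries of $\vb y$, and these form an edge of $H$. So an $(m+1)$-zigzag ends at $\vb y$, contradicting $m(\vb y)=m$.
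\end{proof}

Counting the possible pairs gives $r|H|\le(k-1)(r-1)|\partial H|$. Since $|\partial H|\le\binom n{r-1}$, Theorem~\ref{zigzag} follows. \qed

\section{Proof of Theorem \ref{tight} on tight paths}\label{sec:tight}

For a sequence $\vb a$ of $r-1$ distinct vertices of an $r$-graph $H$, let $\ell_H(\vb a)$ be the greatest length of a tight path in $H$ beginning with $\vb a$. Let $L(H)$ be the sum of $\ell_H(\vb a)$ over all such sequences.

\begin{thm}\label{sum}
If $r\ge2$, then every $r$-graph $H$ satisfies $L(H)\ge r!\,|H|$.
\end{thm}

This implies Theorem~\ref{tight}. Indeed, $\ell_H(\vb a)=0$ unless $\vb a$ is an ordering of a member of $\partial H$, and $\ell_H(\vb a)\le k-1$ if $H$ is $P_k^r$-free. Hence $r!\,|H|\le(k-1)(r-1)!\,|\partial H|$, that is, $|H|\le\frac{k-1}{r}|\partial H|$.

\begin{proof}[Proof of Theorem \ref{sum}]
We use induction on the number $n$ of vertices. If $n<r$ there are no edges, so assume $n\ge r$. For each sequence $v_1\dots v_r$ of distinct vertices we write down one inequality:
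\begin{align}
\ell_H(v_1\dots v_{r-1})&\ \ge\ \ell_{H-v_1}(v_2\dots v_r)+1 &&\text{if $\{v_1,\dots,v_r\}$ is an edge,}\label{edge}\\
\ell_H(v_2\dots v_r)&\ \ge\ \ell_{H-v_1}(v_2\dots v_r) &&\text{otherwise.}\label{nonedge}
\end{align}
The first holds because $v_1$ can be placed in front of any tight path in $H-v_1$ beginning with $v_2\dots v_r$. The second holds because $H-v_1\subseteq H$.

Add all these inequalities. On the left, a given term $\ell_H(\vb a)$ occurs exactly once for each of the $n-r+1$ vertices $v$ outside $\vb a$: it comes from the sequence $\vb av$ if $\vb a$ and $v$ form an edge, and from $v\vb a$ if they do not. On the right, the terms $\ell_{H-v_1}(v_2\dots v_r)$ with $v_1=v$ add up to $L(H-v)$, and each edge contributes $r!$ ones. By induction, and since each edge avoids exactly $n-r$ vertices,
\[
(n-r+1)L(H)\ \ge\ r!\,|H|+\sum_v L(H-v)\ \ge\ r!\,|H|+r!\sum_v|H-v|\ =\ (n-r+1)\,r!\,|H|.
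\]
Dividing by $n-r+1$ completes the proof.
\end{proof}

\section{Concluding remarks}

$\bullet$ Theorem~\ref{zigzag} is shown in~\cite{FJKMV} to be asymptotically sharp when $k\equiv1\pmod r$. For $k=2sr+1$ with $s\ge1$, the example given there can be checked quickly. Take all $r$-sets containing one of the $2sn$ pairs at cyclic distance at most $2s$ in $\vb{\Omega}_n$, where $n$ is large. Only $O(n^{r-2})$ sets contain two such pairs, so the number of edges is
\[ 2sn\binom{n-2}{r-2}+O(n^{r-2})=\frac{(k-1)(r-1)}{r}\binom n{r-1}+O(n^{r-2}). \]
In a $k$-zigzag each $C_j$ has $2s+1$ terms, and the $r$ middle terms form an edge. By (\ref{order}), any two of them are at cyclic distance at least $2s+1$. So this cgh has no $k$-zigzag.

\medskip

$\bullet$ Unwinding the induction in Theorem~\ref{sum} deletes the vertices in every possible order. This explains its relation to the permutation proofs in~\cite{Fr,MV}. Those proofs also handle arbitrary tight trees, which our argument does not.

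\begin{thebibliography}{9}

\bibitem{BBRS} P. Balister, B. Bollob\'as, O. Riordan and R. H. Schelp, Graphs with large maximum degree containing no odd cycles of a given length, \emph{J. Combin. Theory Ser. B} 87 (2003), 366--373.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{Fr} B. Frederickson, Erd\H{o}s--S\'os via random cyclic orderings, arXiv:2609.21159 (2026).

\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Tight paths in convex geometric hypergraphs, \emph{Adv. Combin.} (2020), Paper No.~1; arXiv:1709.01173.

\bibitem{LN} B. Li and B. Ning, Localized and weighted versions of extremal problems, arXiv:2509.17055 (2025).

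\bibitem{MV} D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight trees, arXiv:2609.08012 (2026).

\bibitem{MV2} D. Mubayi and J. Verstra\"ete, Erd\H{o}s--S\'os for digraphs, arXiv:2609.10987 (2026).

\bibitem{Se} A. Seidenberg, A simple proof of a theorem of Erd\H{o}s and Szekeres, \emph{J. London Math. Soc.} 34 (1959), 352.

\end{thebibliography}

\end{document}
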